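\documentclass[12pt]{amsart}
\usepackage[margin=27truemm]{geometry}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}{Definition}[section]
\newtheorem{problem}{Problem}[section]
\theoremstyle{remark}
\newtheorem{rem}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\dbar}{\bar\partial}
\newcommand{\cA}{\mathcal A}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cH}{\mathcal H}
\newcommand{\Dom}{\operatorname{Dom}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\Id}{\mathrm{Id}}

\begin{document}

\title[Nakano positivity and an exponential $L^2$-estimate]
{Nakano positivity and an exponential form of the $L^2$-estimate for $\dbar$}
\author{Claude}
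\date{Autonomous unpublished manuscript}

\begin{abstract}
H\"ormander's estimate says that a unit section of $\dbar$-energy $\lambda$, localized by
Gaussians of variance $t$, has a holomorphic part of average squared norm at least
$1-t\lambda$. For Nakano semi-positive bundles on Stein manifolds we replace this bound by
$e^{-t\lambda}$, which is sharp at every energy. More precisely, the averaged Bergman
projection $M_t$ satisfies $\log(1+t\Box)\le-\log M_t\le t\,\Box$, where
$\Box=\dbar^*\dbar$. The corresponding inequalities for arbitrary lower bounds of the
curvature characterize those bounds. On projective manifolds we prove a sharp analogue,
which bounds a heat-type trace of $\Box$ by the Hilbert polynomial. As applications we obtain
a logarithmic Sobolev inequality, a Golden--Thompson inequality and a Lieb--Thirring
inequality for $\dbar$. The constants depend neither on the dimension nor on the rank, and no
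upper bound for the curvature is assumed.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

This paper asks what a lower bound for the Nakano curvature says about the whole spectrum of
$\dbar^*\dbar$. Deng, Ning, Wang and Zhou \cite{DNWZ} proved that such a bound is equivalent
to the optimal $L^2$-estimates of H\"ormander \cite{Hor} and Demailly \cite{Dem82}. These
estimates are spectral gaps, and they say nothing about a section whose energy lies above the
gap. In Riemannian geometry a lower Ricci bound gives much more than a gap: it gives heat
kernel comparison, logarithmic Sobolev inequalities \cite{BE} and bounds for all eigenvalues.
The usual proofs do not carry over to $\dbar$. Its heat semigroup does not preserve
positivity, and domination by a scalar semigroup requires an \emph{upper} bound for the
curvature of the bundle. We show that there is nevertheless a sharp comparison theorem, in
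which the comparison object is a Bergman kernel.

We begin with notation. Let $(X,\omega)$ be a connected K\"ahler manifold of dimension $n$,
and let $(E,h)$ be a holomorphic vector bundle with a smooth Hermitian metric. We write $L^2$
for the space of $E$-valued $(n,0)$-forms with $\|u\|^2=\int_X|u|^2dV_\omega<\infty$. We put
$\Box=\dbar^*\dbar$, where $\dbar$ has its maximal domain in $L^2$. The inequality
$i\Theta_{E,h}\ge\kappa\omega$ means that $i\Theta_{E,h}-\kappa\omega\otimes\Id_E$ is Nakano
semi-positive.

\begin{defn}\label{def:M}
Let $X$ be Stein, let $z=(z_1,\dots,z_N):X\to\C^N$ be a holomorphic immersion, and let
$\omega=i\partial\dbar|z|^2$. For $t>0$ and $w\in\C^N$ put
$\nu_{t,w}=(\pi t)^{-N}e^{-|z-w|^2/t}$, and let $P_{t,w}$ be the Bergman projection for the
metric $h\nu_{t,w}$. The \emph{averaged Bergman projection} is the self-adjoint operator
$0\le M_t\le1$ on $L^2$ given by
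\[
\langle M_tu,u\rangle=\int_{\C^N}\int_X|P_{t,w}u|^2\,\nu_{t,w}\,dV_\omega\,d\mu(w),
\]
where $\mu$ is the Lebesgue measure.
\end{defn}

The basic example is an arbitrary pseudoconvex domain in $\C^n$ with the Euclidean metric.
The operator $M_t$ has an explicit kernel, whose trace on the diagonal is the \emph{Bergman
density}
\[
B_t=e^{-|z|^2/t}\sum_i|f_i|^2 .
\]
Here $\{f_i\}$ is an orthonormal basis of the Bergman space of $he^{-|z|^2/t}$ (see Lemma
\ref{lem:basic}). For $1+\kappa t>0$ we put
\[
s_\kappa(t)=\frac{\log(1+\kappa t)}{\kappa},\qquad s_0(t)=t .
\]
Our main result is the following.

\begin{thm}\label{thm:main}
Let $X,z,\omega$ be as in Definition \ref{def:M}, and let $\kappa\in\mathbb R$.
\begin{enumerate}
\item For every $(E,h)$ and every $t>0$ we have $M_t\le(1+t\Box)^{-1}$.
\item If $i\Theta_{E,h}\ge\kappa\omega$, $t>0$ and $1+\kappa t>0$, then $M_t$ is injective and
\begin{equation}\label{eq:main}
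-\log M_t\le s_\kappa(t)\,\Box
\end{equation}
in the sense of quadratic forms. In particular, for $u\in\Dom\dbar$ with $\|u\|=1$,
\begin{equation}\label{eq:overlap}
\langle M_tu,u\rangle\ge\exp\big(-s_\kappa(t)\|\dbar u\|^2\big).
\end{equation}
\item Conversely, suppose that for arbitrarily large $c$ the metric $he^{-c|z|^2}$ satisfies
\eqref{eq:overlap}, with $\kappa+c$ in place of $\kappa$, for some $t>0$. Then
$i\Theta_{E,h}\ge\kappa\omega$.
\end{enumerate}
\end{thm}

For the weight $e^{-\kappa|z|^2}$ on $\C^n$ with $\kappa\ge0$, \eqref{eq:main} is an equality
of operators (see the Appendix). For $\kappa=0$, a direct use of H\"ormander's estimate gives
$\langle M_tu,u\rangle\ge1-t\|\dbar u\|^2$, the linearization of \eqref{eq:overlap}. For
$\kappa>0$, parts (1) and (2) give back the spectral gap $\kappa$.

To prove Theorem \ref{thm:main} we realize $M_t$ by a Bergman space on $X\times\C^N$. We show
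that these spaces form a positively curved family over the complexified time $s_\kappa(t)$,
and apply the three lines theorem. The converse uses the localization method of \cite{DNWZ}.

The closest earlier results known to us are real ones. For a log-concave measure, with
conditional expectations in place of Bergman projections, the analogue of \eqref{eq:overlap}
follows from the spectral monotonicity of Klartag and Putterman \cite{KP}. The corresponding
two-sided bound at the level of the Poincar\'e constant appears in work of Klartag and
Ordentlich \cite{KO}. In complex geometry, the Berezin transform and Donaldson's $Q$-operator
are known to approximate the heat operator for high powers of a fixed positive line bundle
\cite{LM,IKPS}, with errors that depend on the geometry. Theorem \ref{thm:main} has no error
term and holds at every scale.

On a projective manifold, powers of the hyperplane bundle take the place of the Gaussians.

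\begin{defn}\label{def:Q}
Let $X\subset\mathbb P^N$ be a projective manifold and $A=\mathcal O_X(1)$, with the metric
for which the homogeneous coordinates satisfy $\sum|Z_i|^2=1$. Let $\omega=i\Theta_A$, and let
$P_k$ be the Bergman projection of $K_X\otimes E\otimes A^k$. We define $Q_k$ on $L^2$ by
\[
\langle Q_ku,u\rangle=\sum_{|\alpha|=k}\frac{k!}{\alpha!}\,\|P_k(Z^\alpha u)\|^2 .
\]
\end{defn}

\begin{thm}\label{thm:proj}
In the setting of Definition \ref{def:Q}, assume $i\Theta_{E,h}\ge\kappa\omega$ with
$\kappa\ge0$. For an integer $k\ge0$ with $k+\kappa>0$, put
\[
p_k(\lambda)=\prod_{j>k}\Big(1-\frac{\lambda}{j(j+\kappa-1)}\Big)_+ .
\]
Then $\langle Q_ku,u\rangle\ge p_k(\|\dbar u\|^2)$ for every $u\in\Dom\dbar$ with $\|u\|=1$.
Consequently the eigenvalues $0\le\lambda_1\le\lambda_2\le\cdots$ of $\Box$ satisfy
\begin{equation}\label{eq:RR}
\sum_{i}p_k(\lambda_i)\le\chi(X,K_X\otimes E\otimes A^k).
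\end{equation}
\end{thm}

Since $p_k(k\lambda)\to e^{-\lambda}$ as $k\to\infty$, the left side of \eqref{eq:RR} plays the
role of the heat trace at time $1/k$. The right side is topological. Equality holds for every
$k$ when $X=\mathbb P^n$, $E=K_X^{-1}$ and $\kappa=n+1$. With $E$ trivial and $\kappa=0$, the
theorem applies to the canonical bundle of every projective manifold, however curved the
induced metric is. Earlier heat kernel bounds for the canonical bundle depend on a comparison
metric \cite{Bei} or on Ricci bounds \cite{LZZ}. Riemann--Roch numbers were used in a
different way in \cite{LWX}, to compare the eigenvalues of positively curved two-spheres.

In the second part of the paper we deduce three functional inequalities from Theorem
\ref{thm:main}. The first is a logarithmic Sobolev inequality.

\begin{thm}\label{thm:lsi}
Under the assumptions of Theorem \ref{thm:main}(2), let $u\in\Dom\dbar$ with $\|u\|=1$. Then
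there are holomorphic sections $g_1,g_2,\dots$ of $K_X\otimes E$ such that
$\sigma=e^{-|z|^2/t}\sum_i|g_i|^2$ has integral $1$ and
\[
\int_X|u|^2\log\frac{|u|^2}{\sigma}\,dV_\omega\le s_\kappa(t)\int_X|\dbar u|^2dV_\omega .
\]
\end{thm}

\begin{rem}
The classical form of the inequality, with a fixed reference measure, has no uniform constant
for plurisubharmonic weights. On $\C$ take $\varphi=|z|^2+2\log(|z|^2+\epsilon)$, so that
$\kappa=1$. A normalized bump function in $\{1<|z|<2\}$ has bounded energy, while its entropy
relative to the probability measure proportional to $e^{-\varphi}$ grows like
$\log(1/\epsilon)$.
\end{rem}

\begin{problem}
If $\kappa>0$, does Theorem \ref{thm:lsi} hold without the factor $e^{-|z|^2/t}$, with a
constant $C/\kappa$ where $C$ is universal?
\end{problem}

The other two inequalities concern the operators $\Box\pm W$.

\begin{thm}\label{thm:spec}
Let $X,z,\omega$ be as in Definition \ref{def:M}, and let $W\ge0$ be a locally bounded
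measurable function on $X$.
\begin{enumerate}
\item If $i\Theta_{E,h}\ge\kappa\omega$, $t>0$ and $1+\kappa t>0$, then the form sum
$s_\kappa(t)\Box+W$ satisfies
\[
\Tr e^{-(s_\kappa(t)\Box+W)}\le\int_Xe^{-W}B_t\,dV_\omega .
\]
\item If $i\Theta_{E,h}\ge0$, then for all orthonormal $u_1,\dots,u_m\in\Dom\dbar$,
\[
\sum_i\int_XW|u_i|^2dV_\omega\le\sum_i\|\dbar u_i\|^2
+4\int_{\{W>0\}}W(x)\,B_{1/(12W(x))}(x)\,dV_\omega(x).
\]
\end{enumerate}
\end{thm}

For the trivial bundle on $\C^n$, part (1) is the Golden--Thompson--Symanzik inequality with
its sharp constant. Part (2) bounds the sum of the negative eigenvalues of $\Box-W$. On $\C$,
the operator $\Box$ is a multiple of the component of the Pauli operator that carries the zero
modes. For a constant magnetic field, (2) is then the inequality of Lieb, Solovej and Yngvason
\cite{LSY}, up to the constants. The extensions to variable fields reviewed in \cite{FK} use
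the supremum of the field, a smeared field, or restrictions on the flux. Here the field is only
assumed to be smooth and nonnegative. We do not claim that the constants in Theorem
\ref{thm:lsi} and Theorem \ref{thm:spec}(2) are optimal.

\begin{problem}
Is the trace of the kernel of $e^{-s_\kappa(t)\Box}$ on the diagonal bounded pointwise by
$B_t$? This does not follow formally from \eqref{eq:main}, because the exponential is not
operator monotone.
\end{problem}

\section{Preliminaries}

\subsection{The $L^2$-estimate}
Inner products are linear in the first variable. Norms of forms are normalized as in
\cite{Dem}: for the metric $i\sum dz_j\wedge d\bar z_j$ on $\C^N$, the $dz_j$ are orthonormal.
Restriction to a subspace does not increase the norm of a covector. Hence, at a point of $X$
where $\omega=i\sum_{j=1}^Ndz_j\wedge d\bar z_j$, any $E$-valued $(n,0)$-forms $g_j$ satisfy
\begin{equation}\label{eq:wedge}
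\Big|\sum_jd\bar z_j\wedge g_j\Big|^2\le\sum_j|g_j|^2 .
\end{equation}
We use the theorem of H\"ormander and Demailly in the following form.

\begin{lem}[\cite{Hor,Dem82}, {\cite[Chapter VIII]{Dem}}]\label{lem:hor}
Let $(X,\omega)$ be a K\"ahler manifold which is Stein or compact, and let
$i\Theta_{E,h}\ge c\,\omega$ with $c>0$. Let $P$ be the Bergman projection on $L^2$. Then
$\|v-Pv\|^2\le c^{-1}\|\dbar v\|^2$ for all $v\in\Dom\dbar$.
\end{lem}

\subsection{A Bergman space on $X\times\C^N$}\label{sec:double}
Let $X,z,\omega$ be as in Definition \ref{def:M}. Let $L^2_t$ be the $L^2$ space of the metric
$he^{-|z|^2/t}$, let $A_t\subset L^2_t$ be its Bergman space, and let $P_t$ be the projection
onto $A_t$. Let $\cF_t$ be the Fock space of the measure
$\gamma_t=(\pi t)^{-N}e^{-|\zeta|^2/t}\mu$ on $\C^N$. Its monomials are orthogonal, with
$\|\zeta^\alpha\|^2=\alpha!\,t^{|\alpha|}$.

Let $\cH_t$ be the space of measurable sections $F(x,\zeta)$ of $K_X\otimes E$ over
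$X\times\C^N$ with
\[
\|F\|_t^2=\int_{\C^N}\int_X|F(x,\zeta)|^2\,\nu_{t,\bar\zeta}(x)\,dV_\omega\,d\mu(\zeta)<\infty .
\]
Note the conjugation in $\nu_{t,\bar\zeta}$. Let $\cA_t\subset\cH_t$ be the closed subspace of
sections that are holomorphic in $(x,\zeta)$, and let $\Pi_t$ be the projection onto it. The
map $Ju(x,\zeta)=u(x)$ is an isometry $L^2\to\cH_t$.

Write $z\cdot\zeta=\sum z_j\zeta_j$. Since
$|z-\bar\zeta|^2=|z|^2+|\zeta|^2-2\re(z\cdot\zeta)$, the map
\begin{equation}\label{eq:gauge}
F\longmapsto\tilde F=e^{z\cdot\zeta/t}F
\end{equation}
is unitary from $\cH_t$ onto $L_t^2\otimes L^2(\gamma_t)$. It carries $\cA_t$ onto
$A_t\otimes\cF_t$. For $F\in\cA_t$ we put
\[
RF(x)=F\big(x,\overline{z(x)}\big),\qquad a_jF=\partial F/\partial\zeta_j .
\]
Expanding $F(x,\cdot)$ in its Taylor series at $\overline{z(x)}$, we find
\begin{equation}\label{eq:taylor}
J^*F=RF,\qquad
\int_{\C^N}|F(x,\zeta)|^2\nu_{t,\bar\zeta}(x)\,d\mu(\zeta)
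=\sum_\alpha\frac{t^{|\alpha|}}{\alpha!}\,|Ra^\alpha F(x)|^2 .
\end{equation}
In particular $R:\cA_t\to L^2$ is a contraction. Its defining formula does not involve $t$.

\begin{lem}\label{lem:basic}
Let $u\in L^2$.
\begin{enumerate}
\item We have $\Pi_tJu=e^{-z\cdot\zeta/t}P_t(e^{z\cdot\zeta/t}u)$ and $M_t=J^*\Pi_tJ=RR^*$.
Moreover
\begin{equation}\label{eq:series}
\langle M_tu,u\rangle=\sum_\alpha\frac{\|P_t(z^\alpha u)\|^2_{L^2_t}}{\alpha!\,t^{|\alpha|}} .
\end{equation}
\item There is a contraction $C:L^2\to\cA_t$ with $M_t^{1/2}=RC$.
\item For every orthonormal family $\{u_i\}$ in $L^2$, both $\sum|M_tu_i|^2$ and
$\sum|M_t^{1/2}u_i|^2$ are pointwise at most $B_t$.
\item For fixed $x$, $B_t(x)$ is non-increasing in $t$.
\end{enumerate}
\end{lem}

\begin{proof}
The map $\zeta\mapsto e^{z\cdot\zeta/t}u$ is entire with values in $L^2_t$. Its projection
onto $A_t\otimes\cF_t$ is therefore obtained by applying $P_t$ for each $\zeta$. This gives
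the formula for $\Pi_tJu$, and shows that $\Pi_tJu(\cdot,\zeta)=P_{t,\bar\zeta}u$. Hence
$\langle M_tu,u\rangle=\|\Pi_tJu\|_t^2$. Expansion in powers of $\zeta$ gives
\eqref{eq:series}. Part (2) follows from the polar decomposition of $R^*$.

The sections $e^{-z\cdot\zeta/t}f_i\,\zeta^\alpha/\sqrt{\alpha!\,t^{|\alpha|}}$ form an
orthonormal basis of $\cA_t$. So the squared Hilbert--Schmidt norm of $F\mapsto RF(x)$ is
\[
e^{-2|z|^2/t}\sum_i|f_i|^2\sum_\alpha\frac{|z^\alpha|^2}{\alpha!\,t^{|\alpha|}}=B_t(x).
\]
Composing this map with the contractions $R^*$ and $C$ gives (3).

Finally, the Bergman density does not change when the metric is multiplied by the squared
modulus of a nowhere vanishing holomorphic function. Thus $B_t(x)$ is the trace at $x$ of the
Bergman kernel of $he^{-|z-z(x)|^2/t}$. This metric increases with $t$, which proves (4).
\end{proof}

\section{Exponential $L^2$-estimates}

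In this section we prove Theorems \ref{thm:main} and \ref{thm:proj}.

\subsection{Interpolation between different scales}
The main step is the following comparison between the operators $M_t$.

\begin{prop}\label{prop:power}
In the setting of Definition \ref{def:M}, let $i\Theta_{E,h}\ge\kappa\omega$. Let $0<t_1<t_2$
and $1+\kappa t_2>0$. Then
\[
M_{t_1}\le M_{t_2}^{\,\theta},\qquad\theta=s_\kappa(t_1)/s_\kappa(t_2).
\]
\end{prop}

\begin{proof}
In Steps 1--3 we assume that $z$ is bounded. The spaces $A_t$ then coincide, and their norms
are equivalent. Let $\cE$ be the space of entire functions of $\zeta$, of exponential type,
with values in this common space. It is contained in every $\cA_t$, and it is preserved by the
$a_j$, by \eqref{eq:gauge} and by the inverse of \eqref{eq:gauge}. By Lemma
\ref{lem:basic}(1), $\Pi_tJu\in\cE$ for all $u\in L^2$.

\medskip\noindent
\emph{Step 1. A commutator inequality.} Fix $t>0$ with $b:=1+\kappa t>0$. Let $S_j$ be
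multiplication by $z_j$ on $A_t$, so that $S_j^*f=P_t(\bar z_jf)$. Under \eqref{eq:gauge}, the
operator $a_j$ and its adjoint for $\langle\cdot,\cdot\rangle_t$ become
\[
a_j=\frac{\partial}{\partial\zeta_j}-\frac{S_j}t,\qquad a_j^*=\frac{\zeta_j-S_j^*}{t}.
\]
Both preserve $\cE$, and
\[
[a_j,a_k^*]=\frac{\delta_{jk}}t+\frac{S_jS_k^*-S_k^*S_j}{t^2}.
\]
Let $F\in\cE$, $G_j=a_jF$ and $g=\sum_k\bar z_k\tilde G_k$. In $L^2_t\otimes L^2(\gamma_t)$ we
have
\[
\sum_{j,k}\langle S_jS_k^*\tilde G_k,\tilde G_j\rangle=\|P_tg\|^2,\qquad
\sum_{j,k}\langle S_k^*S_j\tilde G_k,\tilde G_j\rangle
=\sum_{j,k}\langle z_j\tilde G_k,z_k\tilde G_j\rangle=\|g\|^2 .
\]
Since $a_jG_k=a_kG_j$, it follows that
\[
\Big\|\sum_ka_k^*G_k\Big\|_t^2=\sum_{j,k}\langle a_ja_k^*G_k,G_j\rangle_t
=\sum_{j,k}\|a_jG_k\|_t^2+\frac1t\sum_j\|G_j\|_t^2-\frac1{t^2}\|g-P_tg\|^2 .
\]
For fixed $\zeta$ we have $\dbar g=\sum d\bar z_k\wedge\tilde G_k$ on $X$. The curvature of
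$he^{-|z|^2/t}$ is at least $(b/t)\,\omega$. Lemma \ref{lem:hor} and \eqref{eq:wedge},
integrated over $\zeta$, give $\|g-P_tg\|^2\le(t/b)\sum\|G_j\|_t^2$. As
$\frac1t-\frac1{tb}=\frac\kappa b$, we obtain
\begin{equation}\label{eq:comm}
\Big\|\sum_ka_k^*a_kF\Big\|_t^2\ge\sum_{j,k}\|a_ja_kF\|_t^2+\frac\kappa b\sum_j\|a_jF\|_t^2 .
\end{equation}

\medskip\noindent
\emph{Step 2. Subharmonicity.} Let $t(s)$, $s>0$, be the inverse function of $s_\kappa$. Then
$t'=b$ and $t''=\kappa b$. For $F,G\in\cE$ put $H_s(F,G)=\langle F,G\rangle_{t(s)}$. By
\eqref{eq:taylor}, $\langle F,G\rangle_t$ is an everywhere convergent power series in $t$,
with derivative $\sum_j\langle a_jF,a_jG\rangle_t$. Put $D=b\sum a_j^*a_j$. Differentiating in
$s$ and using \eqref{eq:comm}, we get
\begin{equation}\label{eq:curv}
\begin{split}
H_s'(G,F)&=\langle G,DF\rangle_t,\\
H_s''(F,F)&=b^2\sum_{j,k}\|a_ja_kF\|_t^2+\kappa b\sum_j\|a_jF\|_t^2\le\|DF\|_t^2 .
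\end{split}
\end{equation}

Let $u(\tau)$ be holomorphic on $\{\re\tau>0\}$ with values in $L^2$. We claim that
\[
m(\tau)=\langle M_{t(\re\tau)}u(\tau),u(\tau)\rangle
\]
is subharmonic. Because $z$ is bounded, the terms of \eqref{eq:series} are continuous in
$(t,u)$ and the series converges locally uniformly. So $m$ is continuous. For every $G\in\cE$
we have $\langle\Pi_tJu,G\rangle_t=\langle u,RG\rangle$, and therefore
\begin{equation}\label{eq:support}
m(\tau)\ge2\re\langle u(\tau),RG\rangle-H_{\re\tau}(G,G).
\end{equation}
Fix $\tau_0$, and let $s=\re\tau_0$ and $t=t(s)$. Put $F=\Pi_tJu(\tau_0)$ and
$F_1=-\frac12DF$. In \eqref{eq:support} take
\[
G=F+\overline{(\tau-\tau_0)}\,F_1 .
\]
The right side of \eqref{eq:support} becomes a smooth function $q(\tau)\le m(\tau)$, with
$q(\tau_0)=m(\tau_0)$. Its first term is the real part of a holomorphic function. Hence, by
\eqref{eq:curv},
\[
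\frac{\partial^2q}{\partial\tau\partial\bar\tau}(\tau_0)
=-\tfrac14H_s''(F,F)-\re H_s'(F_1,F)-\|F_1\|_t^2
=\tfrac14\big(\|DF\|_t^2-H_s''(F,F)\big)\ge0 .
\]
Thus for $\epsilon>0$ the difference of $m+\epsilon|\tau|^2$ and a harmonic function has no
local maximum. The claim follows.

\medskip\noindent
\emph{Step 3. Three lines.} Let $s_i=s_\kappa(t_i)$, $0<\epsilon<s_1$, $\eta>0$ and
$T=M_{t_2}+\eta$. For a unit vector $v\in L^2$, apply Step 2 to
\[
u(\tau)=T^{-\frac{\tau-\epsilon}{2(s_2-\epsilon)}}v .
\]
The function $m$ is bounded on the strip $\epsilon\le\re\tau\le s_2$. On the left boundary
line $m\le1$, since $\|u(\tau)\|=1$ there. On the right boundary line $m\le1$, since
$M_{t_2}T^{-1}\le1$. By the maximum principle $m(s_1)\le1$. As $v$ is arbitrary,
\[
M_{t_1}\le T^{(s_1-\epsilon)/(s_2-\epsilon)} .
\]
Letting $\epsilon\to0$ and then $\eta\to0$ proves the proposition for bounded $z$.

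\medskip\noindent
\emph{Step 4. Exhaustion.} Let $X_l\Subset X$ be Stein domains increasing to $X$, and let
$M_t^{(l)}$ be the corresponding operators. The elements of $\cH_t$ that are holomorphic on
$X_l\times\C^N$ form closed subspaces which decrease to $\cA_t$. So the projections
$\Pi_t^{(l)}$ onto these subspaces converge strongly to $\Pi_t$. With respect to
$L^2=L^2(X_l)\oplus L^2(X\setminus X_l)$ we have $J^*\Pi_t^{(l)}J=M_t^{(l)}\oplus1$. These
operators satisfy the required inequality. They converge strongly to $M_t$, and their
$\theta$-th powers converge strongly to $M_t^\theta$.
\end{proof}

\begin{rem}
Inequality \eqref{eq:curv} says that the spaces $\cA_{t(\re\tau)}$ have semi-positive
curvature. This is not a formal consequence of the positivity of direct images
\cite{Ber,DNWZ}. For $\kappa=0$ the weight is $|z-\bar\zeta|^2/\re\tau+N\log\re\tau$, and the
second term destroys plurisubharmonicity. The direct image theorem only shows that
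$(\re\tau)^{-N}m(\tau)$ is subharmonic, which is of no use as $\re\tau\to0$.
\end{rem}

\subsection{The exponential estimate and Nakano positivity}

\begin{proof}[Proof of Theorem \ref{thm:main}]
(1) Let $F\in\cA_t$. Then $\dbar(RF)=\sum d\bar z_j\wedge Ra_jF$. By \eqref{eq:wedge} and
\eqref{eq:taylor},
\[
\|RF\|^2+t\|\dbar(RF)\|^2\le\|F\|_t^2 .
\]
So $(1+t\Box)^{1/2}R$ is a contraction, and $M_t=RR^*\le(1+t\Box)^{-1}$.

\medskip
(2) Let $u\in\Dom\dbar$ and $0<t_1<t$. Apply Lemma \ref{lem:hor} to the metric
$h\nu_{t_1,w}$ and integrate over $w$. This gives
\begin{equation}\label{eq:linear}
\langle(1-M_{t_1})u,u\rangle\le\frac{t_1}{1+\kappa t_1}\|\dbar u\|^2 .
\end{equation}
With $\theta=s_\kappa(t_1)/s_\kappa(t)$, Proposition \ref{prop:power} yields
\[
\Big\langle\frac{1-M_t^\theta}{\theta}\,u,u\Big\rangle
\le\frac{t_1}{(1+\kappa t_1)\,s_\kappa(t_1)}\;s_\kappa(t)\|\dbar u\|^2 .
\]
Let $t_1\to0$. The fraction on the right tends to $1$. For $0\le x\le1$, the quotient
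$(1-x^\theta)/\theta$ increases to $-\log x\in[0,+\infty]$. By monotone convergence, the
spectral measure $\mu_u$ of $M_t$ satisfies
\[
\int(-\log x)\,d\mu_u(x)\le s_\kappa(t)\|\dbar u\|^2 .
\]
In particular $u\perp\ker M_t$. Since $\Dom\dbar$ is dense, $M_t$ is injective, and
\eqref{eq:main} is proved. Jensen's inequality for $\mu_u$ gives \eqref{eq:overlap}.

\medskip
(3) Take $c$ as in the assumption, with $\kappa'=\kappa+c>0$. Let $\lambda>0$ be in the
spectrum of $\Box$ for the metric $he^{-c|z|^2}$. Apply (1) and \eqref{eq:overlap} to unit
vectors with spectral support shrinking to $\lambda$. We get
$e^{-s_{\kappa'}(t)\lambda}\le(1+t\lambda)^{-1}$, that is,
\[
\frac{\log(1+t\lambda)}\lambda\le\frac{\log(1+t\kappa')}{\kappa'} .
\]
Hence $\lambda\ge\kappa'$, and so $\|v-Pv\|^2\le\|\dbar v\|^2/\kappa'$ for all
$v\in\Dom\dbar$.

We finish by localization, as in \cite[Theorem 1.1]{DNWZ}. Fix $x_0\in X$ and put
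$\psi=|z-z(x_0)|^2$. Multiplication by a holomorphic exponential shows that the last estimate
also holds for the metric $he^{-c\psi}$, which we use from now on. Let $f=\dbar v$, with $v$
smooth and compactly supported. From $\|f\|^2=\langle v-Pv,\dbar^*f\rangle$ we get
$\kappa'\|f\|^2\le\|\dbar^*f\|^2$. The Bochner--Kodaira--Nakano identity
\cite[Chapter VII]{Dem} turns this into
\begin{equation}\label{eq:loc}
\int_X\Big(\langle[i\Theta_{E,h},\Lambda_\omega]f,f\rangle-\kappa|f|^2+|D'^*f|^2\Big)
e^{-c\psi}dV_\omega\ge0 .
\end{equation}
Here the pointwise norms are those of $h$, and $D'^*=i[\Lambda_\omega,\dbar]$ does not depend
on $c$.

Let $\xi$ be an $E$-valued $(n,1)$-form at $x_0$. Choose $v$ supported in a neighborhood of
$x_0$ on which $z$ is injective, so that $f(x_0)=\xi$ and $f$ has constant coefficients near
$x_0$ in K\"ahler normal coordinates and a holomorphic frame. Then $D'^*f(x_0)=0$. On the
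support of $v$, the normalized measures $e^{-c\psi}dV_\omega$ converge to the point mass at
$x_0$ as $c\to\infty$. So \eqref{eq:loc} gives
$\langle[i\Theta_{E,h},\Lambda_\omega]\xi,\xi\rangle\ge\kappa|\xi|^2$. This is the required
Nakano bound.
\end{proof}

\begin{rem}
The proof of (2) uses the curvature only through Lemma \ref{lem:hor}, for Gaussian twists on
Stein open subsets. Thus the optimal $L^2$-estimate improves itself. In particular
\eqref{eq:overlap} holds for every singular Hermitian metric that is locally bounded below and
satisfies these estimates.
\end{rem}

\subsection{The estimate on projective manifolds}
Here the three lines theorem is replaced by a recursion in $k$.

\begin{proof}[Proof of Theorem \ref{thm:proj}]
Let $\mathcal P_j$ be the space of homogeneous polynomials of degree $j$ in
$\zeta_0,\dots,\zeta_N$, with orthogonal monomials and $\|\zeta^\alpha\|^2=\alpha!$. Then
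$\partial_i=\partial/\partial\zeta_i$ is adjoint to multiplication by $\zeta_i$. Put
\[
\mathcal V_j=H^0(X,K_X\otimes E\otimes A^j)\otimes\mathcal P_j,\qquad\ell=\sum_iZ_i\zeta_i .
\]
The pointwise adjoint of multiplication by $\ell$ is $\delta=\sum\bar Z_i\partial_i$, where
$\bar Z_i=\langle\cdot,Z_i\rangle$. We have $[\delta,\ell]=\sum|Z_i|^2=1$. Let
$T:\mathcal V_{j-1}\to\mathcal V_j$ be multiplication by $\ell$, so that $T^*=P_{j-1}\delta$.
For $F\in\mathcal V_j$,
\begin{equation}\label{eq:T}
\|TF\|^2=\|F\|^2+\|\delta F\|^2,\qquad|\delta F|^2\le\sum_i|\partial_iF|^2=j|F|^2 .
\end{equation}

We claim that $|\dbar(\delta F)|^2\le j|F|^2-|\delta F|^2$ at every $x\in X$. After a unitary
change of coordinates we may assume $x=[1:0:\dots:0]$. Trivialize $A$ by $Z_0$ and put
$z_i=Z_i/Z_0$. Then
\[
\delta F=\frac{\partial_0F+\sum_{i\ge1}\bar z_i\,\partial_iF}{1+|z|^2}.
\]
At $x$ we have $\delta F=\partial_0F$,
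$\dbar(\delta F)=\sum_{i\ge1}d\bar z_i\wedge\partial_iF$ and
$\omega=i\partial\dbar|z|^2$. So the claim follows from \eqref{eq:wedge}.

Let $j>k$, so that $j+\kappa-1>0$. Lemma \ref{lem:hor} for $E\otimes A^{j-1}$ gives
\[
\|\delta F\|^2-\|T^*F\|^2\le\frac{j\|F\|^2-\|\delta F\|^2}{j+\kappa-1}.
\]
Add $j\|F\|^2-\|\delta F\|^2$ to both sides and use \eqref{eq:T}. We obtain
\begin{equation}\label{eq:disc}
j\|F\|^2-\|T^*F\|^2\le\frac{j+\kappa}{j+\kappa-1}\big((j+1)\|F\|^2-\|TF\|^2\big).
\end{equation}

Now let $\|u\|=1$ and $\lambda=\|\dbar u\|^2$. Put
$F_j=P_j(\ell^ju)/\sqrt{j!}\in\mathcal V_j$. Then
$m_j:=\|F_j\|^2=\langle Q_ju,u\rangle$. Since $\delta(\ell^ju)=j\,\ell^{j-1}u$, pairing with
elements of $\mathcal V_{j-1}$ shows that
\[
T^*F_j=\sqrt j\,F_{j-1}.
\]
By \eqref{eq:T}, $m_{j-1}\le m_j$. Also $\langle TF_j,F_{j+1}\rangle=\sqrt{j+1}\,m_j$, so that
$\|TF_j\|^2\ge(j+1)m_j^2/m_{j+1}$ when $m_j>0$. Put $c_j=j(j+\kappa-1)$. Then \eqref{eq:disc},
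applied to $F_j$, shows that
\[
e_j:=c_j\Big(1-\frac{m_{j-1}}{m_j}\Big)\le e_{j+1}\qquad(j>k,\ m_j>0).
\]

On the other hand, Lemma \ref{lem:hor} applied to the sections $Z^\alpha u$, together with
$\sum_{|\alpha|=j}\frac{j!}{\alpha!}|Z^\alpha|^2=1$, gives $0\le1-m_j\le\lambda/(j+\kappa)$.
Hence $m_j\to1$, and for large $j$,
\[
\frac{\lambda}{j+\kappa}\ge1-m_j=\sum_{l>j}\frac{e_lm_l}{c_l}\ge e_jm_j\sum_{l>j}\frac1{c_l}.
\]
As $j\sum_{l>j}c_l^{-1}\to1$, we get $\lim e_j\le\lambda$. By monotonicity every $e_j$ is at
most $\lambda$. Thus $m_{j-1}\ge m_j(1-\lambda/c_j)_+$ for all $j>k$, the case $m_j=0$ being
trivial. Iteration gives $m_k\ge p_k(\lambda)$.

Finally, if $\{f_i\}$ is an orthonormal basis of $H^0(X,K_X\otimes E\otimes A^k)$, then
\[
\Tr Q_k=\sum_i\sum_{|\alpha|=k}\frac{k!}{\alpha!}\|\bar Z^\alpha f_i\|^2
=\dim H^0(X,K_X\otimes E\otimes A^k).
\]
By Nakano's vanishing theorem this is the Euler characteristic. Computing the trace in an
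eigenbasis of $\Box$ gives \eqref{eq:RR}.
\end{proof}

\section{Functional inequalities for $\dbar$}

In this section we prove Theorems \ref{thm:lsi} and \ref{thm:spec}. We work under the
assumptions of Theorem \ref{thm:main}(2). We write $M=M_t$, $s=s_\kappa(t)$ and $L=-\log M$,
and $\langle Lu,u\rangle$ denotes the quadratic form of $L$. Integrals are taken over $X$
with respect to $dV_\omega$ unless another variable is shown.

We pass from $L$ to entropy by differentiating an interpolation inequality at an endpoint, as
Sutter, Berta and Tomamichel do for matrices \cite{SBT}. The derivative is computed in the
following lemma.

\begin{lem}\label{lem:der}
Let $W\ge0$ be measurable. Let $u\in\Dom\dbar$ satisfy $\|u\|=1$ and $\int W|u|^2<\infty$.
Then, as $\theta\downarrow0$,
\[
\langle e^{-\theta W/2}M^{\theta/2}u,u\rangle
=1-\frac\theta2\Big(\langle Lu,u\rangle+\int W|u|^2\Big)+o(\theta).
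\]
\end{lem}

\begin{proof}
Put $v_1=(1-e^{-\theta L/2})u$ and $v_2=(1-e^{-\theta W/2})u$. The left side equals
$1-\langle v_1,u\rangle-\langle u,v_2\rangle+\langle v_1,v_2\rangle$. By \eqref{eq:main},
$\langle Lu,u\rangle<\infty$. Since $0\le1-e^{-x}\le\min(x,1)$ for $x\ge0$, dominated
convergence gives the stated first order terms, and also $\|v_1\|^2+\|v_2\|^2=o(\theta)$.
\end{proof}

\subsection{The logarithmic Sobolev inequality}

\begin{proof}[Proof of Theorem \ref{thm:lsi}]
We use Hirschman's form of the three lines theorem \cite{Hir}. Let $\Phi$ be a bounded
continuous function on $\{0\le\re\tau\le1\}$, holomorphic in the interior, with
$|\Phi(iy)|\le1$ for real $y$. Then for $0<\theta<1$,
\[
\log|\Phi(\theta)|\le\theta\int_{\mathbb R}\beta_\theta(y)\log|\Phi(1+iy)|\,dy,\qquad
\beta_\theta(y)=\frac{\sin\pi\theta}{2\theta(\cosh\pi y+\cos\pi\theta)} .
\]
The $\beta_\theta$ are probability densities. As $\theta\to0$ they converge in $L^1$ to
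$\beta(y)=\frac{\pi}{2(\cosh\pi y+1)}$.

Let $W\ge0$ be bounded, and take $\Phi(\tau)=\langle e^{-\tau W/2}M^{\tau/2}u,u\rangle$. By
the Cauchy--Schwarz and Jensen inequalities,
\[
\frac2\theta\log|\Phi(\theta)|
\le\log\int_{\mathbb R}\beta_\theta(y)\,\|e^{-W/2}M^{(1+iy)/2}u\|^2dy .
\]
Let $\theta\to0$. Lemma \ref{lem:der} and \eqref{eq:main} give
\begin{equation}\label{eq:DV}
-\int W|u|^2\le s\|\dbar u\|^2+\log\int e^{-W}\rho,\qquad
\rho=\int_{\mathbb R}\beta(y)\,|M^{(1+iy)/2}u|^2dy .
\end{equation}
This inequality is unchanged when a constant is added to $W$. So it holds for every bounded
real $W$. Taking $W=0$ shows that $\rho\not\equiv0$.

Next we dominate $\rho$. By Lemma \ref{lem:basic}(2), $M^{(1+iy)/2}u=RF_y$, where
$F_y=CM^{iy/2}u\in\cA_t$ is continuous in $y$ and has norm at most $1$. By \eqref{eq:taylor}
and \eqref{eq:gauge},
\[
|RF_y(x)|^2\le e^{-|z(x)|^2/t}\,\|\tilde F_y(x,\cdot)\|^2_{\cF_t}.
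\]
The family $(\tilde F_y)$ is an element of $A_t\otimes\cF_t\otimes L^2(\beta\,dy)$ of norm at
most $1$. Let $g_i\in A_t$ be its coefficients in an orthonormal basis of the product of the
last two factors. Then
\[
\rho\le\sigma:=e^{-|z|^2/t}\sum_i|g_i|^2,\qquad0<\int\sigma\le1 .
\]
Multiplying the $g_i$ by a constant $\ge1$, we may assume $\int\sigma=1$. Since $X$ is
connected, $\sigma>0$ almost everywhere.

In \eqref{eq:DV} let $-W$ be the function $\log(|u|^2/\sigma)$, truncated to $[-r,r]$. Then
$\int e^{-W}\rho\le\int e^{-W}\sigma\le1+e^{-r}$. The negative part of
$|u|^2\log(|u|^2/\sigma)$ is at most $\sigma$. So we can let $r\to\infty$, by monotone
convergence for the positive part and dominated convergence for the negative part.
\end{proof}

\subsection{The Golden--Thompson inequality}

\begin{proof}[Proof of Theorem \ref{thm:spec}(1)]
We may assume $I:=\int e^{-W}B_t<\infty$. Let $u_1,\dots,u_m$ be orthonormal, with
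$\epsilon_i:=s\|\dbar u_i\|^2+\int W|u_i|^2<\infty$. Put
$r_i=e^{-\epsilon_i}/\sum_je^{-\epsilon_j}$ and
\[
\Phi(\tau)=\sum_ir_i^{1-\tau/2}\,\langle e^{-\tau W/2}M^{\tau/2}u_i,u_i\rangle .
\]
Then $|\Phi|\le1$ on $\re\tau=0$. On $\re\tau=1$ the vectors $M^{(\tau-1)/2}u_i$ are
orthonormal. So the Cauchy--Schwarz inequality and Lemma \ref{lem:basic}(3) give
\[
|\Phi(\tau)|^2\le\sum_i\|e^{-W/2}M^{1/2}M^{(\tau-1)/2}u_i\|^2\le I .
\]
By the three lines theorem, $|\Phi(\theta)|\le I^{\theta/2}$ for $0<\theta<1$. Letting
$\theta\to0$ and using Lemma \ref{lem:der}, we get
\[
-\sum_ir_i\Big(\log r_i+\langle Lu_i,u_i\rangle+\int W|u_i|^2\Big)\le\log I .
\]
By \eqref{eq:main}, the left side is at least
$-\sum r_i(\log r_i+\epsilon_i)=\log\sum e^{-\epsilon_i}$. Thus $\sum e^{-\epsilon_i}\le I$
for every finite orthonormal family in the form domain. It follows that $s\Box+W$ has no
essential spectrum. Taking eigenvectors gives the assertion.
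\end{proof}

\subsection{The Lieb--Thirring inequality}
We follow Rumin's method \cite{Rum}, with $M_t$ in place of a spectral projection. The square
function estimate that this requires comes from Proposition \ref{prop:power}.

\begin{lem}\label{lem:square}
If $i\Theta_{E,h}\ge0$, then for $u\in\Dom\dbar$,
\[
\int_0^\infty\|u-M_tu\|^2\,\frac{dt}{t^2}\le3\|\dbar u\|^2 .
\]
\end{lem}

\begin{proof}
Put $g(t)=t^{-1}\langle(1-M_t)u,u\rangle$. By \eqref{eq:linear}, $0\le g\le\|\dbar u\|^2$. By
Proposition \ref{prop:power},
\[
M_{t/2}\le M_t^{1/2}\le1-\tfrac12(1-M_t)-\tfrac18(1-M_t)^2 .
\]
Hence $\|u-M_tu\|^2\le4t\,(g(t/2)-g(t))$. For $0<a<b$ we have
\[
\int_a^b\big(g(t/2)-g(t)\big)\frac{dt}t\le\int_{a/2}^ag(t)\frac{dt}t\le(\log2)\|\dbar u\|^2 .
\]
Since $4\log2<3$, the lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:spec}(2)]
Let $\rho=\sum|u_i|^2$. By the triangle inequality and Lemma \ref{lem:basic}(3),
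\[
\sum_i|u_i-M_tu_i|^2\ge\big(\sqrt\rho-\sqrt{B_t}\big)_+^2 .
\]
So Lemma \ref{lem:square} gives
\[
\sum_i\|\dbar u_i\|^2\ge\int_XK\,dV_\omega,\qquad
K(x)=\frac13\int_0^\infty\big(\sqrt{\rho(x)}-\sqrt{B_t(x)}\big)_+^2\frac{dt}{t^2}.
\]
Let $W(x)>0$ and $t_0=1/(12W(x))$. If $\rho(x)\ge4B_{t_0}(x)$, then by Lemma
\ref{lem:basic}(4) the square in the integral is at least $\rho(x)/4$ for all $t\ge t_0$. In
that case $K(x)\ge W(x)\rho(x)$. Otherwise $W(x)\rho(x)\le4W(x)B_{t_0}(x)$. In both cases
$W\rho\le K+4WB_{t_0}$ at $x$. Integration over $\{W>0\}$ completes the proof.
\end{proof}

\section*{Appendix}

We verify the two cases of equality stated in the introduction.

\medskip\noindent
\emph{Euclidean space.} Let $X=\C^n$ and $h=e^{-\kappa|z|^2}$ with $\kappa\ge0$, and identify
$(n,0)$-forms with functions. The operators $b_j=\partial/\partial\bar z_j$ satisfy the
canonical commutation relations $[b_j,b_k^*]=\kappa\delta_{jk}$, and $\Box=\sum b_j^*b_j$.
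Hence, as quadratic forms,
\[
\sum_{|\alpha|=m}\frac{(b^*)^\alpha b^\alpha}{\alpha!}
=\frac{\Box(\Box-\kappa)\cdots(\Box-(m-1)\kappa)}{m!}.
\]
If $\kappa>0$, the spectrum of $\Box$ is $\{0,\kappa,2\kappa,\dots\}$. Multiplying by $t^m$
and summing over $m$, we therefore get $e^{s\Box}$ on the right, with $s=s_\kappa(t)$. The same
is true for $\kappa=0$.

Since $b^\alpha RF=Ra^\alpha F$, formula \eqref{eq:taylor} reads
$\|F\|_t=\|e^{s\Box/2}RF\|$. So $M_t\le e^{-s\Box}$. The logarithm is operator monotone, so
$-\log M_t\ge s\Box$. Together with \eqref{eq:main} this gives $M_t=e^{-s\Box}$.

\medskip\noindent
\emph{Projective space.} Let $X=\mathbb P^n$ and $E=K_X^{-1}$ with the Fubini--Study metric,
so that $\kappa=n+1$. Then $\Box$ acts on functions, with eigenvalues $l(l+n)$, $l\ge0$. The
kernel of $Q_k$ is a constant multiple of $|\langle x,y\rangle|^{2k}$, for unit vectors
$x,y\in\C^{n+1}$, and $Q_k1=1$. So $Q_k$ is the Berezin transform of $\mathbb P^n$. Its
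eigenvalue on the $l$-th eigenspace is known to be
\[
\frac{k!\,(k+n)!}{(k-l)!\,(k+l+n)!}
\]
for $l\le k$, and $0$ for $l>k$ (see \cite{Zh}). This equals $p_k(l(l+n))$, because
\[
1-\frac{l(l+n)}{j(j+n)}=\frac{(j-l)(j+l+n)}{j(j+n)} .
\]
Thus $Q_k=p_k(\Box)$, and \eqref{eq:RR} is an equality.

\end{document}
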